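\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Dehn surgery distinguishes alternating knots]{Dehn surgery distinguishes alternating knots with sufficiently many twist regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

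\subjclass[2020]{Primary~57K10,57K32,20F67}

\begin{abstract}
We show that any one non-trivial Dehn surgery on a prime alternating knot with sufficiently many twist regions determines the knot among alternating knots, and determines the slope. We deduce that the chirally cosmetic surgery conjecture holds for all alternating knots with sufficiently many twist regions. Nothing is assumed about the signs of the crossings, finite type invariants, the lengths of the twist regions, or the systole.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^3_r(K)$ be the oriented $3$-manifold obtained by $r$ surgery on a knot $K$ in $S^3$. Two different slopes $r,r'$ are \emph{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$. The classical examples are the slopes $\pm r$ on an amphicheiral knot and a family of slopes on the $(2,p)$-torus knots. It was expected that there are no others \cite[Conjecture 1]{it1}, but Ren recently found infinitely many chiral knots with chirally cosmetic hyperbolic surgeries \cite{re}. We are concerned with the case of alternating knots, which Ichihara, Ito and Saito singled out in \cite{iis2}.

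\begin{conjecture}
\label{conjecture:main}
Let $K$ be a non-trivial alternating knot which is not a $(2,p)$-torus knot. If $r$ and $r'$ are chirally cosmetic, then $K$ is amphicheiral and $r'=-r$.
\end{conjecture}

Chirally cosmetic surgeries have been classified for alternating knots of genus one \cite{iis1}, for families of alternating pretzel knots \cite{va1,va2}, and for positive $2$-bridge knots \cite{it2}. The closest earlier result is due to Ito \cite{it1}, who proved the conjecture for \emph{special} alternating knots whose twist number $tw(K)$ exceeds $63$. For general alternating knots of large twist number he obtained two partial results. One needs $v_3(K)\neq 0$, where $v_3$ is the primitive finite type invariant of degree three, and a condition on the twist regions. The other, based on \cite{fps,lp}, needs a lower bound on the systole. He left the removal of these assumptions as an open problem.

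In this paper we solve this problem. In fact we prove a rigidity theorem in which the two surgeries may be performed on different knots. We denote the mirror image of $K$ by $\overline{K}$.

\begin{theorem}
\label{theorem:main}
There is a constant $T$ with the following property. Let $K$ be a prime alternating knot with $tw(K)>T$, let $K'$ be any alternating knot, and let $r,r'\in\Q$. Then every homeomorphism $S^3_r(K)\to S^3_{r'}(K')$ is homotopic to one induced by a homeomorphism $(S^3,K)\to(S^3,K')$. In particular,
\begin{itemize}
\item[(i)] $S^3_r(K)\cong S^3_{r'}(K')$ if and only if $K'=K$ and $r'=r$.
\item[(ii)] $S^3_r(K)\cong -S^3_{r'}(K')$ if and only if $K'=\overline{K}$ and $r'=-r$.
\end{itemize}
\end{theorem}

For arbitrary knots, different knots can share a surgery \cite{br}, and a hyperbolic knot can even have infinitely many non-characterizing slopes \cite{bm}. Some condition on the twist number is needed for alternating knots too. Besides the $(2,p)$-torus knots, there are pairs of twist knots with a common surgery, which come from the symmetry of the Whitehead link.

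With a short argument for composite knots, Theorem \ref{theorem:main} gives Conjecture \ref{conjecture:main} for large twist number.

\begin{theorem}
\label{theorem:cosmetic}
Let $K$ be an alternating knot with $tw(K)>T$, and let $r,r'\in\Q$. If $S^3_r(K)\cong -S^3_{r'}(K)$, then $K$ is amphicheiral and $r'=-r$.
\end{theorem}

We have not computed $T$, and Conjecture \ref{conjecture:main} remains open for $tw(K)\leq T$. Among the exponentially many prime alternating knots with at most $n$ crossings, this leaves $O(n^T)$.

The paper is organized along the steps of the proof of Theorem \ref{theorem:main}.

In Section \ref{section:constraint} we recall why the cores of both surgeries are short geodesics. The difficulty is that they may be different short geodesics. In that case the complement of $K$ contains a copy of a collar of the cusp of $K'$, whose size is proportional to $tw(K)$. Let $\gamma$ be the meridian of $K'$, seen in this collar.

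Section \ref{section:dehn} reviews the Dehn complex of an alternating diagram.

In Section \ref{section:local} we cut the diagram of $K$ into bounded pieces by the planar separator theorem, and pull back a random meridian of the collar by a straightened map. An area estimate shows that a power of $\gamma$ is represented by a short word in many disjoint pieces. With $K$ and $K'$ exchanged, it also shows that a power of the meridian of $K$ is a product of boundedly many conjugates of $\gamma^{\pm1}$.

Section \ref{section:axis} shows that an element with so many local representatives is a power of an \emph{axis}, a loop passing through just two faces of the diagram. Section \ref{section:relation} shows that such an axis cannot satisfy the relation found in Section \ref{section:local}.

We prove the two theorems in Section \ref{section:proof}, and compare the argument with earlier ones in Section \ref{section:discussion}.

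Throughout, $C$ denotes a positive constant which may change from line to line. It depends only on the numerical parameters of the statement at hand, never on the knots or the slopes.

\section{Constraint from hyperbolic geometry}
\label{section:constraint}

\subsection{Twist number and geometry}

A \emph{twist region} of a reduced alternating diagram $D\subset S^2$ is a maximal chain of bigons, or a crossing adjacent to no bigon. The diagram is \emph{twist-reduced} if every simple closed curve that meets $D$ only in two crossings, passing between opposite faces at each, has a chain of bigons on one side. The \emph{twist number} $tw(K)$ is the least number of twist regions in a reduced alternating diagram of $K$.

We call a knot diagram \emph{good} if it is alternating, reduced, prime and twist-reduced, and has at least three twist regions. A prime alternating knot with $tw(K)\geq3$ is hyperbolic \cite{me}. It has a good diagram with $tw(K)$ twist regions, since otherwise flypes would merge two twist regions.

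We use the following known results. Lengths of slopes are measured on the boundary torus of the maximal cusp. The \emph{normalized length} is the length divided by the square root of the area of this torus.

\begin{theorem}
\label{theorem:known}
\begin{itemize}
\item[(i)] \cite{la2,lp} There is $\delta>0$ such that for every prime alternating knot $K$ with $t=tw(K)\geq 3$, we have $\delta t\leq \vol(S^3-K)\leq t/\delta$, and the maximal cusp torus has area at least $\delta t$.
\item[(ii)] \cite{ag,la1} Every slope of a hyperbolic knot has length at least $1$, and the meridian has length at most $6$.
\item[(iii)] \cite{hk}, \cite[Corollary 6.13]{fps}, \cite{fkp} Let $M$ be obtained from a hyperbolic knot complement $N$ by filling a slope of length $\ell>2\pi$ and normalized length $L\geq 7.823$. Then $M$ is hyperbolic, the core is a geodesic of length less than $2\pi/(L^2-28.78)$, and
\[ \bigl(1-(2\pi/\ell)^2\bigr)^{3/2}\vol(N)\leq\vol(M)<\vol(N). \]
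\item[(iv)] \cite[Theorem 1.2]{fps} For $0<\epsilon\leq\log 3$ there is $\eta>0$ with the following property. Let $c$ be a geodesic of length less than $\eta$ in a closed hyperbolic $3$-manifold $M$, and let $N=M-c$ have its complete hyperbolic metric. Then the natural identification restricts to $2$-bilipschitz inclusions of thick parts $M^{\geq\epsilon}\to N^{\geq\epsilon/1.2}$ and $N^{\geq\epsilon}\to M^{\geq\epsilon/1.2}$.
\end{itemize}
\end{theorem}

\subsection{A large collar}

Let $K,K',r,r'$ be as in Theorem \ref{theorem:main}, with homeomorphic surgeries, and suppose that $t=tw(K)$ is large. If $A$ is the cusp area of $K$, then by (ii) the slope $r$ has length at least $A/6$ and normalized length at least $\sqrt{A}/6$. By (i) and (iii), $M=S^3_r(K)$ is hyperbolic of volume at least $\delta t/2$, and the core $c$ is a geodesic whose length tends to $0$ as $t\to\infty$.

Trivial knots, torus knots and composite knots have no hyperbolic surgeries (see \cite{go}). Hence $K'$ is prime and hyperbolic \cite{me}, and $\vol(S^3-K')>\vol(M)$. Prime alternating knots with twist number two have bounded volume \cite{la2}, so (i) gives $tw(K')\geq t/C$. Now the same reasoning applies to $K'$. Thus $t/C\leq tw(K')\leq Ct$, and the core $c'$ of $S^3_{r'}(K')$ is a short geodesic too.

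By Mostow rigidity the given homeomorphism is homotopic to an isometry, which we use to identify $S^3_{r'}(K')$ with $M$.

\begin{definition}
We say that the two surgeries form an \emph{exotic pair} if $c\neq c'$.
\end{definition}

This notion is symmetric in $K$ and $K'$. For an exotic pair, $c$ and $c'$ are disjoint by the Margulis lemma. We put
\[ N=M-c=S^3-K,\qquad X=M-(c\cup c'). \]
The meridians $\mu$ of $K$ and $\mu'$ of $K'$ are peripheral curves of $X$. Let $\gamma\in\pi_1(N)$ be represented by $\mu'$.

\begin{proposition}
\label{prop:collar}
For an exotic pair with $t$ large, no non-zero power of $\gamma$ is peripheral in $N$. Moreover, there is a collar $\cW\cong S^1\times S^1\times[1,2]$ of the boundary of a tubular neighborhood of $c'$ in $N$, whose first factor has slope $\mu'$, with the following properties. Choose $y\in\cW$ uniformly at random in these coordinates, and let $m_y$ be the circle through $y$ parallel to the first factor.
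\begin{itemize}
\item[(a)] For any geodesic triangle in $\HH^3=\widetilde N$, the expected number of its points that project into $m_y$ is at most $C/t$.
\item[(b)] For any geodesic tetrahedron in $\HH^3$, the expected number of its points that project to $y$ is at most $C/t$.
\end{itemize}
\end{proposition}
\begin{proof}
In $M$ the curve $\mu'$ is homotopic to a non-zero power of $c'$, whereas peripheral curves of $N$ are homotopic to powers of $c$. This gives the first assertion.

Let $\cW$ be the part of the maximal cusp of $K'$ at depth between $1$ and $2$. By Theorem \ref{theorem:known} (ii) it lies in the $\frac1{20}$-thick part. Applying Theorem \ref{theorem:known} (iv) to $c'$ and then to $c$, we see that $\cW\subset N$ and that the two metrics on $\cW$ agree up to a factor of $4$. The solid torus around $c'$ bounded by $\cW$ does not contain $c$, since $c$ is not homotopic to a power of $c'$.

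Foliate the cusp torus of $K'$, of area $A'$, by straight meridians. The leaf space is a circle of length $A'/\ell(\mu')\geq t/C$. So the projection of $\cW$ along the meridians is a $C$-Lipschitz map onto a flat annulus of area at least $t/C$. Since a geodesic triangle has area less than $\pi$, the area formula gives (a). The distribution of $y$ has density at most $C/A'$ with respect to the volume of $N$, and geodesic tetrahedra have bounded volume. This gives (b).
\end{proof}

\section{The Dehn complex}
\label{section:dehn}

\subsection{Definition and basic properties}

Let $D$ be a good diagram, with its faces colored black and white, and let $\Lambda$ be its dual graph. We use the following standard properties.
\begin{itemize}
\item[(D1)] $\Lambda$ is a simple bipartite plane graph. Its complementary regions correspond to the crossings, and each is a quadrilateral with four distinct vertices. No two bigons of $D$ are adjacent.
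\item[(D2)] A twist region $R$ with $n$ crossings has two \emph{side faces} $u,v$ and distinct \emph{chain faces} $x_0,\dots,x_n$. Its $i$-th crossing is surrounded by $x_{i-1},u,x_i,v$, and $x_1,\dots,x_{n-1}$ are bigons. (For $n=1$ we fix one of the two choices.) If $u,v$ are opposite faces at two different crossings, then both crossings lie in a twist region with side faces $u,v$.
\item[(D3)] Each edge of $D$ has an under-end and an over-end. The edges around a face are coherently oriented from under-end to over-end. So if an arc crosses a face from one edge to another, the under-ends of these edges lie on opposite sides of the arc.
\end{itemize}

The \emph{Dehn complex} $\cC=\cC(D)$ has two vertices $P_+$ and $P_-$, above and below $S^2$. It has an edge joining them through each face. For each crossing it has a square, lying between the two strands, whose sides are the four faces at the crossing. Its fundamental group is the knot group $G=G(D)$.

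The two corners of a square at $P_+$ correspond to the two edges of $D$ with under-ends at that crossing, and those at $P_-$ to the two edges with over-ends there. Hence both vertex links are copies of $\Lambda$, and $\cC$ is non-positively curved by (D1). This observation goes back to Weinbaum \cite{we}; see also \cite{as} and \cite[Chapter II.5]{bh}.

We write a closed edge path as a \emph{word} $f_1f_2\cdots f_{2k}$ in the faces, starting from $P_+$. For adjacent faces $x,y$ the word $xy$ is a meridian. In any non-positively curved square complex, a loop made of two distinct edges has infinite order, because the universal cover has no double edges and the fundamental group is torsion-free.

Let $\lk:G\to\Z$ be the linking number with the knot. The checkerboard surfaces are spanning surfaces. So the number of black letters and the number of white letters of a word are both congruent to its linking number modulo $2$.

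We use basic facts about hyperplanes in the universal cover $\tC$ \cite{sa}. Hyperplanes dual to edges of the same color are disjoint, so they define two trees $T_b$ and $T_w$. The combinatorial distance counts separating hyperplanes, so $\tC\to T_b\times T_w$ is an equivariant isometric embedding of $1$-skeleta. A \emph{ladder} is a row of squares in which each square meets its neighbors along a pair of opposite sides. These sides are its \emph{rungs}.

\subsection{Formal words and van Kampen diagrams}

For a twist region $R$ with $n$ crossings and side faces $u,v$, put
\[ z_R=(uv)^{\lfloor (n-1)/2\rfloor}. \]

\begin{definition}
A \emph{formal word} is an expression of a closed edge path as a sequence of faces that are not bigons and of \emph{syllables} $z_R^{\pm1}$. Its \emph{size} is the number of terms. It is \emph{supported} on a set $U$ of twist regions if each of its faces meets a crossing of $U$, and $R\in U$ for each of its syllables $z_R^{\pm1}$.
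\end{definition}

Suppose that some formal words bound a singular planar surface in $\cC$, and that they cannot be divided into two non-empty families which both do so. Then they bound a \emph{reduced} van Kampen diagram $\Delta$, one in which squares sharing an edge correspond to different crossings (see \cite[Chapter V]{ls}). Indeed, one takes a diagram with the fewest squares; by the assumption, cancelling a pair of squares cannot separate the boundary cycles.

The squares around a vertex of $\Delta$ trace non-backtracking paths in $\Lambda$. We call a passage of a boundary cycle through a vertex a \emph{boundary corner}. A vertex is \emph{regular} if it has
\begin{itemize}
\item four square corners and no boundary corner, or
\item two square corners and one boundary corner, interior to a syllable, or
\item no square corner and two boundary corners, both interior to syllables.
\end{itemize}
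Otherwise it is \emph{singular}.

\begin{lemma}
\label{lemma:GB}
If the boundary words have total size at most $m$, then the sum of the valences of the singular vertices is at most $C=C(m)$.
\end{lemma}
\begin{proof}
Give a vertex with $d$ square corners and $e$ boundary corners the curvature $\kappa=2\pi-d\pi/2-e\pi$. Then $\sum\kappa=2\pi\chi(\Delta)\geq -2\pi m$. If $e=0$, then $d\geq4$. If $e=1$ and the boundary corner is interior to a syllable, then $d\geq2$, since the two side faces are distinct and have the same color. So $\kappa>0$ occurs only at the at most $m$ vertices between terms of the formal words, and there $\kappa\leq\pi$. Hence $\sum|\kappa|\leq C$, which bounds all valences. Every other singular vertex has $\kappa\leq-\pi/2$, which bounds their number.
\end{proof}

\section{Local representatives from an area estimate}
\label{section:local}

Let $D$ be a good diagram of $K$ with $t$ twist regions, and let $H$ be the $4$-valent plane graph obtained by shrinking each twist region to a vertex. A set of twist regions is \emph{connected} if it spans a connected subgraph of $H$. In this section we prove the following.

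\begin{proposition}
\label{prop:local}
There are constants $m$ and $s$ such that every exotic pair with $t$ large satisfies the following.
\begin{itemize}
\item[(i)] There are an odd integer $j$ with $|j|\leq m$ and at least $t/C$ disjoint connected sets of twist regions, each supporting a formal word of size at most $m$ that is conjugate to $\gamma^j$.
\item[(ii)] In $\pi_1(X)$, a non-zero power of $\mu'$ is a product of at most $s$ conjugates of $\mu^{\pm1}$.
\end{itemize}
\end{proposition}

\subsection{A triangulation}

Let $\varepsilon>0$ be a constant to be fixed below. By the planar separator theorem \cite{lt} there is $\rho=\rho(\varepsilon)$ such that we can delete at most $\varepsilon t$ edges of $H$ and leave only components with at most $\rho$ vertices. We call these components \emph{clusters}. Separators were applied to the geometry of alternating links before, by Lackenby \cite{la3}.

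We divide $S^2$ into cells. Take an octagonal box around each twist region and a rectangular band around each edge of $H$. This leaves one polygon in each face of $H$. If the polygon borders $k>0$ bands of deleted edges, the rest of its boundary consists of $k$ arcs, each running along one cluster. Cut off each arc by a diagonal, leaving a central $2k$-gon. Finally divide all the resulting polygons into triangles by coning.

Call the bands of deleted edges and the triangles of central polygons \emph{exceptional}. Every other cell belongs to a cluster, and cells of different clusters share no side. There are at most $Ct$ cells, at most $C\varepsilon t$ exceptional cells, and at most $C\rho$ cells in each cluster. Here $C$ is independent of $\varepsilon$.

Identify the exterior $E$ of $K$ with the complement in $N$ of a small cusp neighborhood disjoint from $\cW$. Encircle each twist region by a crossing circle through its side faces, and let $Y\subset E$ be the complement of open solid tori around these circles. View $S^3$ as the suspension of $S^2$. We call the part of $Y$ in the suspension of a cell a \emph{block}.

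Twisting along the disk bounded by a crossing circle reduces the number $n$ of crossings of its twist region to $1$ or $2$. So there are only finitely many types of blocks, up to homeomorphisms respecting the walls between blocks. Triangulate each type once, compatibly on the walls. This gives a triangulation of $Y$ with at most $C$ simplices in each block.

\begin{lemma}
\label{lemma:word}
A loop that lies in the blocks of a cluster $U$, avoids the edges, and crosses triangles $k$ times is homotopic in $E$ to a formal word of size at most $Ck$ supported on $U$.
\end{lemma}
\begin{proof}
The loop is homotopic to a path of $k$ edges in the dual graph of the triangulation. Consider one dual edge in the untwisted model, with the twisting disks placed at the $x_0$ end of the twist regions. Slide its intersections with these disks to points near the top of the crossing circles. As there are finitely many types of blocks, it then meets faces and twisting disks at most $C$ times.

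Now restore the twists. Each passage through a twisting disk turns into $z_R^{\pm1}$. Each passage through a face becomes a non-bigon face, or one of $x_{n-2},x_{n-1}$. These two can be rewritten in terms of $u,v,x_n$ using the last two crossings of the twist region.
\end{proof}

\subsection{Straightening}

We define a map $F:E\to N$ by constructing an equivariant map $\widetilde E\to\HH^3$. To a component of $\partial\widetilde E$ assign the horoball that it bounds. To a lift of a solid torus of $E-Y$ assign the axis of its stabilizer, or, if the stabilizer is parabolic, the one of these horoballs that it preserves.

Send the vertices equivariantly into $\HH^3$, with the vertices over $\partial Y$ going into the assigned convex sets. Extend over the simplices by straight simplices. Then extend over the lifted solid tori inside the assigned convex sets.

The geodesic homotopy joins $F$ to the inclusion and keeps $\partial E$ in the cusp. So $F$ induces the identity on $\pi_1$ and has degree one over $\cW$. It sends $E-Y$ into the cusp and finitely many closed geodesics.

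\begin{proof}[Proof of Proposition \ref{prop:local}]
Apply Sard's theorem, on each simplex, to $F$ and to its composition with the projection of $\cW$ along the circles $m_y$. For almost every $y$, the point $y$ is a regular value, and $F^{-1}(m_y)$ is a closed $1$-manifold in $Y$ that avoids the edges and is transverse to the triangles.

By Proposition \ref{prop:collar} and Markov's inequality, we can fix constants $k_0$ and $\varepsilon$ such that, with probability at least $\frac12$, the following also hold.
\begin{itemize}
\item $F^{-1}(m_y)$ crosses triangles at most $k_0$ times.
\item $F^{-1}(m_y)$ meets no triangle of an exceptional block.
\item $F^{-1}(y)$ has at most $k_0$ points.
\end{itemize}
Call such a point $y$ \emph{typical}. Note that $\rho$ is now a constant.

Let $y$ be typical. Each component of $F^{-1}(m_y)$ maps to $m_y$ with some degree $j$, where $|j|\leq k_0$, and so represents a conjugate of $\gamma^j$. With the induced orientations, the degrees add up to $1$. A component inside one tetrahedron has degree $0$. Every other component lies in the blocks of one cluster.

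(i) Every typical $y$ gives a component of odd degree. For a fixed cluster, the probability that $F^{-1}(m_y)$ meets one of its triangles is at most $C/t$. So at least $t/C$ clusters contain such a component for some typical $y$, and a definite proportion of them have the same $j$. Lemma \ref{lemma:word} gives (i).

(ii) Take a typical point $y_1$ and a cluster $U$ whose components have non-zero total degree. Since $t$ is large, there is a typical point $y_2$ such that $F^{-1}(m_{y_2})$ meets no triangle of $U$. Let $\Omega$ be the part of $E$ in the suspension of the cells of $U$. Then $F|_\Omega$ has non-zero degree at $y_1$ and degree zero at $y_2$.

Join $m_{y_1}$ to $m_{y_2}$ by an embedded annulus $A$ in the interior of $\cW$ that is a union of circles $m_y$. Then $F(\partial\Omega)$ has non-zero intersection number with an arc in $A$ from $y_1$ to $y_2$.

Apart from annuli in $\partial E$, the cycle $\partial\Omega$ is a sum of spheres with holes, namely suspensions of simple closed curves. Each has at most $s=4\rho$ holes, all meridional. Their images miss $\partial A$, because they are made of walls of exceptional blocks. For one of them, say $S$, the intersection number is non-zero. Make $F|_S$ transverse to $A$. Then some circle of $S\cap F^{-1}(A)$ is essential in $A$.

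Choose such a circle innermost on the sphere. All intersection circles inside it are null-homotopic in $A$. Cap off the outermost ones in $A$ and push the caps off $A$. We conclude that in $\pi_1(N-A)$, a non-zero power of a push-off $m^+$ of the core of $A$ is a product of at most $s$ conjugates of $\mu^{\pm1}$.

In particular, $m^+$ has linking number zero in $S^3$ with the core of $A$. Regard $c'$ as a knot in $N\subset S^3$, and write $\mu'$ as $p$ meridians plus $q$ longitudes of this knot. We have $q\neq0$ because $r'\neq\infty$. The linking number is $pq$, so $p=0$ and $q=\pm1$. Thus the core of $A$ is isotopic to $c'$ within the tubular neighborhood. This identifies $\pi_1(N-A)$ with $\pi_1(X)$ and $m^+$ with $\mu'$, which proves (ii).
\end{proof}

\begin{remark}
Applied to both knots, the proof of (ii) shows that an exotic pair arises from a two-component link of the kind used in \cite{br,bm} to construct knots with a common surgery. Such links exist, so we need finer properties of alternating diagrams to go further.
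\end{remark}

\section{Elements with many local representatives}
\label{section:axis}

Let $\cG=\cG(D)$ be the plane graph whose vertices are the crossings and the faces of $D$. Its edges are the edges of $D$, together with an edge from each crossing to each of its four faces.

\begin{definition}
An \emph{axis of width at least $W$} is a word $ab$, where $a$ and $b$ are non-adjacent faces of different colors that are joined by $W$ internally disjoint paths in $\cG$.
\end{definition}

\begin{theorem}
\label{theorem:axis}
For all $m$ and $W$ there is $W'$ with the following property. Let $D$ be a good diagram, and let $g\in G(D)$ be non-peripheral, with $\lk(g)$ odd and $|\lk(g)|\leq m$. Suppose that each of $W'$ disjoint connected sets of twist regions supports a formal word of size at most $m$ conjugate to $g$. Then $g$ is conjugate to a power of an axis of width at least $W$.
\end{theorem}

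\subsection{Changing the length of a twist region}

We first show that long twist regions can be shortened. If we change the number of crossings in a twist region by an even number, keeping it at least two, we get another good diagram with the same formal words.

\begin{lemma}
\label{lemma:transfer}
For each $m$ there is $n_0=n_0(m)\geq3$ with the following property. Let $R$ be a twist region of a good diagram $D$ with $n\geq n_0$ crossings, and let $D'$ be obtained by changing $n$ to $n'\geq2$, where $n'\equiv n \pmod 2$. If two formal words of size at most $m$ and of odd linking number are conjugate in $G(D)$, then they are conjugate in $G(D')$.
\end{lemma}
\begin{proof}
Take a reduced annular diagram $\Delta$, and add collars along its boundary cycles to get an annulus $\Sigma$. No boundary edge is labelled by a bigon. So the squares belonging to $R$ form ladders that run through all $n$ crossings in order. We call them \emph{long cells}.

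Let $u,v$ be the side faces of $R$. These two edges form a circle in $\cC$, so a path in them has a signed length. Let $\Gamma\subset\Delta$ be the union of the edges labelled $u$ or $v$. Cut $\Sigma$ open along $\Gamma$, and let $\beta$ be one of the new boundary circles. It represents a power of $uv$ and so has even linking number. Hence $\beta$ is inessential in $\Sigma$, and its signed length is zero.

Divide $\beta$ into \emph{long pieces}, which are the sides of long cells and the boundary syllables $z_R^{\pm1}$, and \emph{short pieces}, which are the remaining single edges. Let $\nu(\beta)$ be the number of long pieces, counted with the signs of their signed lengths.

\begin{claim}
\label{claim:nu}
$\nu(\beta)=0$ if $n_0$ is large.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:nu}]
A regular vertex has valence at most two in $\Gamma$. By Lemma \ref{lemma:GB}, each component of $\Gamma$ therefore has at most $C$ leaves. Break $\beta$ wherever two pieces meet at a singular vertex or at a leaf. This gives at most $C$ \emph{runs}. Where two pieces of a run meet, $\beta$ goes straight from $u$ to $v$, or from $v$ to $u$, past two squares. So a run with several pieces is a side of a ladder and does not backtrack.

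Two long pieces cannot be consecutive in a run, since $x_0\neq x_n$ and $\Delta$ is reduced.

Suppose that two short pieces are consecutive in a run, and that neither is at an end of it. Let their crossings be $p$, with faces $h^-,u,h,f$, and $p'$, with faces $h,v,h^+,f'$, in cyclic order. The rungs $h^-,h,h^+$ are common neighbors of $u$ and $v$ in $\Lambda$. The paths of length two from $u$ to $v$ in $\Lambda$ divide the sphere into at least $n+1\geq3$ lunes. By (D3), $p$ and $p'$ lie in the two different lunes next to $h$. As $p$ and $p'$ are not in $R$, (D2) shows that $f$ and $f'$ are interior to these lunes. So $h$ is the only common neighbor of $f$ and $f'$.

Thus the path $f,h,f'$ lies on no $4$-cycle of $\Lambda$, and $f,f'$ are not the side faces of a twist region. It follows that the far end of the rung $h$ is a singular vertex. By Lemma \ref{lemma:GB} this happens at most $C$ times.

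Breaking $\beta$ between consecutive short pieces as well, we divide it into at most $C$ non-backtracking paths in which long and short pieces alternate. Such a path with $k$ long pieces has length within $3$ of $k(n+1)$. The total signed length is zero, so $(n+1)|\nu(\beta)|\leq C$.
\end{proof}

Map the cut surface to $\cC(D')$ using the same labels, except that each long cell is sent over the ladder of $n'$ crossings and each syllable $z_R^{\pm1}$ takes its new value. The signed length of $\beta$ changes by $(n'-n)\nu(\beta)=0$, so $\beta$ is still null-homotopic. Every $\beta$ bounds a disk in $\Sigma$. Extending the map over the outermost disks gives the required homotopy.
\end{proof}

\subsection{Taut words}

A word is \emph{taut} if each of its cyclic permutations lifts to a geodesic edge path in $\tC$. A meridian has taut representatives all along the knot. We show that, for odd linking number and short twist regions, only powers of the meridian behave in this way.

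\begin{proposition}
\label{prop:taut}
Let $D$ be a good diagram with at most $n_1$ crossings in each twist region. Suppose that $g\in G(D)$ has odd linking number, is not conjugate to a power of the meridian, and is conjugate to a taut word of length at most $m$. Then all the taut words conjugate to $g$ together use at most $C=C(m,n_1)$ faces.
\end{proposition}

We need to understand square grids in $\tC$. At a vertex of a grid, the labels of the east, north, west and south edges form a $4$-cycle $Q=(v,x,u,y)$ of $\Lambda$. We call $Q$ \emph{facial} if it bounds the quadrilateral of a crossing. We call it a \emph{twist cycle} if it bounds the quadrilaterals of one or more consecutive crossings of a twist region. The next lemma adapts Lackenby's analysis of adjacent normal squares \cite{la2}.

\begin{lemma}
\label{lemma:grid}
Suppose that a grid vertex and its four neighbors are each surrounded by four grid squares, and that its cycle $Q$ is not facial. Then, after exchanging horizontal and vertical if necessary, $u,v$ are the side faces and $x,y$ are chain faces of a twist region. Moreover, the cycles at both horizontal neighbors are not facial and contain $u$ and $v$, and no exchange is needed when the lemma is applied to them.
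\end{lemma}
\begin{proof}
Let $(u',x',v,y')$ be the cycle at the east neighbor. By (D3), $x'$ and $y'$ are the successors of $x$ and $y$ in one of the two cyclic orders on the neighbors of $v$. We distinguish two types for the east edge; the type is the same as seen from either end.

\emph{Type A: $x'\neq y$ and $y'\neq x$.} Then $x'$ and $y'$ lie on different sides of $Q$. The path $x',u',y'$ must meet $Q$, so $u'=u$. Hence $u$ and $v$ have a common neighbor on each side of $Q$. By symmetry the same holds at the east neighbor, whose cycle is therefore not facial.

\emph{Type B: $x'=y$ or $y'=x$.} Then there is a crossing on $v$ at which $x$ and $y$ are opposite. Its fourth face is not $u$, since $Q$ is not facial. So $x$ and $y$ have a common neighbor off $Q$.

Define the types of the other three edges in the same way. Suppose that a horizontal edge has type A. Then by planarity $x$ and $y$ have no common neighbor off $Q$. So both horizontal edges have type A and both vertical edges have type B.

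Suppose that both vertical edges have type B. Then $u,v$ are opposite at a crossing on $x$ and at a crossing on $y$. These crossings are different because $Q$ is not facial. By (D2), $u,v$ are the side faces and $x,y$ are chain faces of a twist region, and one side of $Q$ consists of at least two of its crossings.

If all four edges had type B, each side of $Q$ would lie in one twist region. This is impossible, since $D$ has at least three twist regions. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:taut}]
Lift each taut word to a $g$-invariant path in $\tC$. The word has an odd number of black letters. If it has more than one, then tautness shows that its projection to $T_b$ does not backtrack. If it has exactly one, the projection either does not backtrack or is one edge inverted by $g$. So the projection is the axis of $g$ or the unique edge inverted by $g$, and it is the same for all the taut words. The same holds for $T_w$.

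If one of the two projections is an edge, their product has at most $C$ edges modulo $g$, and we are done. Otherwise the product is a plane grid on which $g$ acts as translation by some $(k_1,k_2)$ with $k_1,k_2>0$ and $k_1+k_2\leq m$. The lifted words are monotone staircases.

Every horizontal or vertical grid line meets every staircase, and $\tC$ is isometrically embedded in $T_b\times T_w$. So all the edges between two staircases belong to $\tC$. So do the squares, since a $4$-cycle in $\tC$ bounds a square.

Consider the smallest strip parallel to $(k_1,k_2)$ containing all the staircases; it may have infinite width. Call a vertex of the strip \emph{inner} if its distance from the sides is at least $2m+10$. Modulo $g$, only $C$ edges lie within a bounded distance of the sides. Hence it suffices to bound the number of labels far from the sides. By Lemma \ref{lemma:grid}, the cycle at every inner vertex is a twist cycle.

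\smallskip
\textbf{Case 1: The cycle at some inner vertex is not facial.}
\smallskip

By Lemma \ref{lemma:grid}, there is a row or column all of whose inner vertices have cycles made of the faces of one twist region. An edge of $\Lambda$ lies on at most $C$ twist cycles, and a corner determines its square. So the cycle at an inner vertex leaves at most $C$ possibilities for the cycle at an adjacent inner vertex. Every inner vertex lies within distance $m$ of a translate of this row or column by a power of $g$. Therefore at most $C$ labels occur.

\smallskip
\textbf{Case 2: The cycles at all inner vertices are facial.}
\smallskip

If the cycle at a vertex bounds the crossing $p$, then two diagonally opposite squares at that vertex correspond to $p$. This assigns a diagonal direction to each inner vertex.

If the two ends of an edge have different directions, then their cycles bound the same crossing. In the notation of Lemma \ref{lemma:grid} we get $x'=y$ and $y'=x$, so the edge is labelled by a bigon. The direction changes an even number of times around a square, and no two bigons are adjacent. So such an edge is a rung of a ladder across the inner part of the strip, all of whose rungs are bigons. This ladder has at most $n_1$ squares. Then the strip has bounded width, and we are done.

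Otherwise all inner vertices have the same direction, and the labels are invariant under translation by $(1,1)$ or by $(1,-1)$. If this vector is not parallel to $(k_1,k_2)$, at most $C$ labels occur. If it is parallel, then $g$ is conjugate to a power of a word made of two adjacent faces. Such a word is a meridian, contrary to the assumption.
\end{proof}

\subsection{Shortening words locally}

A connected subgraph $Z\subset\cG$ \emph{carries} a face if the face is in $Z$ or adjacent to $Z$. It carries a word if it carries all its letters.

\begin{lemma}
\label{lemma:shorten}
For all $m$ and $W$ there is $W'$ with the following property. Let $D$ be a good diagram. If $W'$ disjoint connected subgraphs of $\cG$ carry non-taut words of length at most $m$ conjugate to $g$, then $W$ disjoint connected subgraphs carry words of length less than $m$ conjugate to $g$.
\end{lemma}
\begin{proof}
A non-taut word has a cyclic subword $f_0f_1\cdots f_kf_{k+1}$ whose first and last edges cross the same hyperplane. Choose a shortest one. Then $f_1\cdots f_k$ is a geodesic, so by convexity it runs along a ladder dual to this hyperplane. Let its squares be $p_1,\dots,p_k$ and its rungs $h_0=f_0,h_1,\dots,h_k=f_{k+1}$. Replacing the subword by the other side of the ladder shortens the word. The new letters are faces at the crossings $p_1,\dots,p_k$.

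Let $Z_i$ be the given subgraphs. Let $\Phi_i$ be the set of letters, rungs and crossings just described for the $i$-th word. It consists of at most $3m$ vertices of $\cG$. By the sunflower lemma \cite{er}, we may pass to a large subfamily in which any two $\Phi_i$ have the same intersection $\Phi$. Call the elements of $\Phi$ \emph{common} and the other elements of $\Phi_i$ \emph{private}.

Each $\Phi_i$ meets at most $3m$ of the subgraphs. So in a further large subfamily, $Z_i$ is disjoint from $\Phi$ and from $\Phi_{i'}$ for $i'\neq i$. Let $Z_i'$ be the component containing $Z_i$ of the subgraph spanned by $Z_i\cup(\Phi_i-\Phi)$. The $Z_i'$ are disjoint. Discarding boundedly many indices, we may assume the following.
\begin{itemize}
\item[(a)] No private face is adjacent to a common crossing.
\item[(b)] $Z_i'$ carries at most two common faces.
\end{itemize}
For (b), note that three of the $Z'_i$ carrying the same three common faces would give a $K_{3,3}$ minor of the plane graph $\cG$.

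Fix $i$. We show by induction that $p_l\in Z'_i$ for every $l$. The faces $f_l$ and $h_{l-1}$ are carried by $Z'_i$. It suffices to find a carried private face at $p_l$, since this face then lies in $Z'_i$, and $p_l$ is private by (a).

So suppose that $f_l$ and $h_{l-1}$ are both common. By (b), every other carried face in $\Phi_i$ is private. It remains to see that $h_l$ is carried. If $l=k$, it is a letter of the word. If $l<k$, then $f_{l+1}$ differs from $f_l$ and has the same color, so it is private. Hence $p_{l+1}\in Z_i'$, and $h_l$ is carried.

Thus $Z'_i$ carries the shortened word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:axis}]
We may assume $W\geq3$. Let $n_0=n_0(2m)$. One at a time, shorten each twist region with more than $n_0+1$ crossings to $n_0$ or $n_0+1$ crossings, and call the result $D_0$. By Lemma \ref{lemma:transfer}, the given formal words stay conjugate to each other at each step. Their linking number does not change, since at each step one of them does not involve the twist region being shortened.

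In $D_0$ they are words of length at most $C$ conjugate to one element $g_0$, and they are carried by disjoint connected subgraphs of $\cG(D_0)$.

If $g_0$ were conjugate to $\mu^k$, then $|k|\leq m$, so $\mu^k$ would be a formal word of size at most $2m$. Applying Lemma \ref{lemma:transfer} to restore the twist regions, we would find that $g$ is peripheral. So $g_0$ is not conjugate to a power of the meridian.

Apply Lemma \ref{lemma:shorten} as long as at least half of the words are non-taut. This stops after at most $C$ steps. So if $W'$ is large, we get as many disjoint connected subgraphs carrying taut words as we like. By Proposition \ref{prop:taut} there are at most $C$ such words, so $W+6$ of the subgraphs carry the same word.

Since $\cG(D_0)$ has no $K_{3,3}$ minor, this word uses only two faces $a,b$. They have different colors, because the linking number is odd. As the word is taut, it is $(ab)^k$, and $|k|\leq|\lk(g_0)|\leq m$. The faces are not adjacent, since $ab$ is not a meridian. The subgraphs provide $W$ internally disjoint paths from $a$ to $b$. In particular, neither face is a bigon.

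By Lemma \ref{lemma:transfer} again, $g$ is conjugate to $(ab)^k$ in $G(D)$. Up to multiple edges, $\cG(D_0)$ is obtained from $\cG(D)$ by contracting parts of twist regions, so the paths lift to $\cG(D)$.
\end{proof}

\section{Relations between an axis and the meridian}
\label{section:relation}

\begin{proposition}
\label{prop:relation}
For each $s$ there is $W$ with the following property. If $\alpha=ab$ is an axis of width at least $W$ in a good diagram $D$, and $0<|k|\leq s$, then $\mu^k$ is not a product of at most $s$ conjugates of $\alpha^{\pm1}$ in $G(D)$.
\end{proposition}

Remove an open disk from each of $a$ and $b$, so that $D$ lies in an annulus. Let $D_\infty$ be its lift to the infinite strip covering this annulus. The faces $a$ and $b$ have one lift each, which we denote by the same letters. The Dehn complex $\cC(D_\infty)$ is defined as before, and $G(D_\infty)$ is the group of the corresponding tangle in $D^2\times\R$.

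\begin{lemma}
\label{lemma:sphere}
Every meridian has infinite order in $G(D_\infty)/\langle\!\langle\alpha\rangle\!\rangle$.
\end{lemma}
\begin{proof}
The quotient is the group of the tangle viewed in $S^2\times\R$. It is also the fundamental group of $\cC(D_\infty)$ with the edges $a$ and $b$ identified. The vertex links of this complex are copies of the dual graph of $D_\infty$ with $a$ and $b$ identified. Since $a,b$ are non-adjacent and have different colors, this graph is simple. Its triangles correspond to \emph{transversals}, by which we mean arcs across the strip that meet $D_\infty$ in three points.

If there is no transversal, the complex is non-positively curved. A meridian consists of two distinct edges, so it has infinite order.

Otherwise take the translates of one transversal, and extend them to a maximal family of disjoint, pairwise non-parallel transversals. They cut $D_\infty$ into finite tangle diagrams. Correspondingly, thrice-punctured spheres cut the complement of the tangle in $S^2\times\R$ into pieces.

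The fundamental group of a piece is that of the Dehn complex of its diagram, with $a$ and $b$ identified. The edges of the link of $P_+$ correspond to the edges of $D_\infty$ whose under-ends lie in the piece. So this link is simple, and a triangle in it gives a transversal in the piece whose three edges all have their under-ends in the piece. By maximality this transversal is parallel to an end of the piece, so the three under-ends lie on the same side of it. This contradicts (D3). The same argument applies to $P_-$.

Hence the complex of each piece is non-positively curved, and its meridians have infinite order. Every essential simple closed curve on a thrice-punctured sphere is a meridian, so these spheres are $\pi_1$-injective by the loop theorem. Therefore the groups of the pieces inject into the whole group.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relation}]
Write $\mu=xy$ with adjacent non-bigon faces $x,y\notin\{a,b\}$ if there are such faces, and with any adjacent faces $x,y\notin\{a,b\}$ otherwise. (Lemma \ref{lemma:GB} and its proof hold equally for words containing bigons.) Suppose that there is a relation, and take one with the fewest factors. We get a reduced diagram $\Delta\subset S^2$ with one hole bounded by $(xy)^k$ and at most $s$ holes bounded by $\alpha^{\pm1}$. We show that $\Delta$ lifts to $\cC(D_\infty)$.

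Let $\Gamma\subset\Delta$ consist of all the vertices and of the edges labelled $a$ or $b$. There are no syllables, so regular vertices are interior. A $4$-cycle of $\Lambda$ cannot contain both $a$ and $b$, so a regular vertex has valence at most one in $\Gamma$. By Lemma \ref{lemma:GB}, each component of $\Gamma$ meets at most $C$ edges of $\Delta$.

Let $\Theta$ be the plane graph with a node in each square and a node in the meridian hole, and with an edge dual to each edge of $\Delta$ outside $\Gamma$. Map $\Theta$ to $\cG-\{a,b\}$ as follows. The node of a square goes to its crossing. The extra node goes to a crossing at an end of the edge between $x$ and $y$. An edge dual to one labelled $f$ goes to a path of length two through $f$.

The complementary regions of $\Theta$ correspond to the components of $\Gamma$. So their boundary walks, which generate $H_1(\Theta)$, have length at most $C$. On the other hand, a closed walk in $\cG-\{a,b\}$ that winds around the annulus must meet each of $W$ disjoint paths from $a$ to $b$. Hence, for large $W$, the map on $\Theta$ lifts to the strip.

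The lift relabels the squares and edges of $\Delta$ consistently by crossings and faces of $D_\infty$. The meridian hole is then bounded by the $k$-th power of a meridian of $D_\infty$, and the other holes by $\alpha^{\pm1}$. This contradicts Lemma \ref{lemma:sphere}.
\end{proof}

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:cosmetic}}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take $m$ and $s$ from Proposition \ref{prop:local}, then $W$ from Proposition \ref{prop:relation}, and then $W'$ from Theorem \ref{theorem:axis}. Choose $T\geq3$ so large that, for $t>T$, the results of Section \ref{section:constraint} and Proposition \ref{prop:local} apply to both $K$ and $K'$, and Proposition \ref{prop:local} (i) provides at least $W'$ sets.

If $c=c'$, the isometry restricts to a homeomorphism of knot exteriors that takes $r$ to $r'$. By the Gordon--Luecke theorem \cite{gl} it extends to $(S^3,K)\to(S^3,K')$, and the theorem follows. So suppose that the pair is exotic.

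Apply Proposition \ref{prop:local} (ii) with $K$ and $K'$ exchanged. For some $k\neq0$,
\begin{equation}
\label{eqn:relation}
\mu^k \mbox{ is a product of at most } s \mbox{ conjugates of } (\mu')^{\pm1} \mbox{ in } \pi_1(X).
\end{equation}
The manifold $X$ is a two-component link complement in $S^3$ in two ways, with $\mu$ a meridian in one and $\mu'$ a meridian in the other. So both are primitive in $H_1(X)\cong\Z^2$. Then \eqref{eqn:relation} gives $[\mu']=\pm[\mu]$ and $|k|\leq s$. In particular $\lk(\gamma)=\pm1$.

By Propositions \ref{prop:collar} and \ref{prop:local} (i), Theorem \ref{theorem:axis} applies to $g=\gamma^j$. After conjugation, $\gamma^j$ is a power of an axis $\alpha=ab$ of width at least $W$. This element is loxodromic, so $\gamma$ and $\alpha$ lie in one maximal cyclic subgroup of $\pi_1(N)$. Since $\lk(\gamma)=\pm1$, the element $\gamma$ generates this subgroup.

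The element $\alpha$ generates it too. Indeed, no square has two sides with the same label, so the paths $aba$ and $bab$ are geodesic. Hence $\alpha$ has translation length one on $T_b$ and is not a proper power.

Thus $\gamma=\alpha^{\pm1}$, and the image of \eqref{eqn:relation} in $\pi_1(N)$ contradicts Proposition \ref{prop:relation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cosmetic}]
For prime $K$ this is Theorem \ref{theorem:main} (ii). Otherwise write the oriented knot $K$ as $K_1\#\cdots\#K_n$ with $n\geq2$ and $K_i$ prime. By \cite{me}, each $K_i$ is hyperbolic or a $(2,p)$-torus knot. If $n=2$, at least one is hyperbolic, since $tw(K)>2$.

Let $r=p/q$. Then $S^3_r(K)$ is the union of the exteriors $E(K_i)$ and a manifold $V_r$. The latter is Seifert fibered over an $n$-holed sphere, with regular fiber $\mu$ and at most one exceptional fiber. This is the JSJ decomposition, except that $V_r$ is a product neighborhood of the JSJ torus when $n=2$ and $|q|=1$. In all cases the $E(K_i)$ are the leaves of the JSJ tree. So we may assume that the homeomorphism permutes them, by a permutation $\sigma$, and takes $V_r$ to $V_{r'}$.

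By \cite{gl}, it sends the meridian and longitude $(\mu_i,\lambda_i)$ to $(e_i\mu_{\sigma(i)},-e_i\lambda_{\sigma(i)})$, where $e_i=\pm1$. In
\[ H_1(V_r)=\langle\mu,\lambda_1,\dots,\lambda_n\mid p\mu+q(\lambda_1+\dots+\lambda_n)=0\rangle \]
all the $\mu_i$ equal $\mu$, which has infinite order, and similarly for $V_{r'}$. So all the $e_i$ are equal, which shows that $K$ is amphicheiral. Moreover $p\mu-q(\lambda_1+\dots+\lambda_n)$ vanishes in $H_1(V_{r'})$, so $r'=-r$.
\end{proof}

\section{Discussion and comparison with earlier arguments}
\label{section:discussion}

The obstructions used in \cite{it1} compare finite type invariants with the determinant, the signature and the genus. They give small explicit constants, but they need $v_3(K)\neq0$. Theorem \ref{theorem:cosmetic} also covers chiral knots whose chirality none of these invariants detects.

The geometric argument of \cite{bhw,fps} identifies the core as the shortest geodesic of the surgered manifold. A long twist region can produce a still shorter geodesic, which is why the systole appears in the corresponding result of \cite{it1}. We do not compare lengths of geodesics. We use instead that a second core would be surrounded by a collar whose size is a definite fraction of the whole volume.

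The price is the size of $T$. It depends on the cusp area constant of \cite{lp}, which is about $10^{-19}$, through repeated applications of the sunflower lemma. Our method gives no information for bounded twist number. There exotic pairs do occur, as the twist knots show, so the rest of Conjecture \ref{conjecture:main} cannot follow from Theorem \ref{theorem:main} with the condition on $tw(K)$ simply removed.

\end{document}
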